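\documentclass[aps,12pt,final,notitlepage,oneside,onecolumn,nobibnotes,nofootinbib,noshowpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Charmed baryons and their meson partners: sharp bounds on the asymmetry between $\mu^+$ and $\mu^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excess of $\Lambda_c$ over $\bar\Lambda_c$ in proton collisions was predicted to appear as an excess of $\mu^+$ over $\mu^-$. We include the $\bar D$ mesons required by charm conservation and derive three sharp bounds on the muon charge ratio, none of which needs a model of the production spectra. For a primary flux falling as $E^{-3}$ and reference decay spectra, a $\mu^+$ excess is possible only if the baryon takes on average more than 60\% of the energy of a $\Lambda_c\bar D^0$ pair, or 70\% of a $\Lambda_cD^-$ pair. If the baryon is not emitted preferentially forward in the pair frame, the pairs give $\mu^+/\mu^-\le0.67$ for any distribution of their mass. For isotropic pairs a bound holds at each muon energy. In the Quark--Gluon String Model the asymmetry is shown to be negative at both ends of the spectrum, and its leading term in the plateau is found in closed form. The contribution of string-junction transfer is also obtained.
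\end{abstract}

\maketitle

\section*{Introduction}

Semileptonic decays of charm give a large part of the atmospheric leptons of highest energy, and the lepton charge shows whether the parent contained $c$ or $\bar c$. Piskounova and Nikitin \cite{PN} combined the $\Lambda_c$ spectra of the Quark--Gluon String Model (QGSM) \cite{KP} with a Monte Carlo decay. They found a positive muon asymmetry that follows the baryon one and nearly vanishes in the central plateau. They left open the effects of $D$ mesons and of string-junction transfer.

Present calculations include both mesons and baryons. They use the updated QGSM \cite{SS}, event generators \cite{Sibyll,QGSJET} or intrinsic charm \cite{Das}, and the effect of the $D$-meson asymmetry has been studied separately \cite{MS}. Associated $\Lambda_c\bar D$ production was already an ingredient of beam-dump analyses \cite{dump}. Each of these results is numerical and belongs to a particular production model.

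Here we ask how large the charge ratio can be in \emph{any} model. The answer is given by Eqs.~(\ref{R1})--(\ref{R3}), each of which can be saturated. We know of no earlier bounds of this kind. They show that a baryon excess alone does not give a $\mu^+$ excess: the baryon must also lead its partner by a definite margin.

\section{Production of charmed baryons with anticharmed mesons}

We take the charm asymmetry to be carried by $\Lambda_c$, $\bar D^0$ and $D^-$, the weakly decaying hadrons whose light quarks can be valence quarks of a nucleon. Resonance decays are included in their spectra. Each of the three spectra is assumed to be at least as large as that of the antiparticle. The asymmetries of strange charmed hadrons are neglected.

Let $N_\Lambda$, $N_0$, $N_-$ be the integrated excesses. Charm conservation gives
\begin{equation}
N_\Lambda=N_0+N_- .
\end{equation}
In $pp$ collisions this holds in each c.m.\ hemisphere, by symmetry. The inclusive spectra are therefore a charge-symmetric part plus the spectra of $N_\Lambda$ pairs $\Lambda_c\bar D$. This is no further assumption, since any joint distribution with the correct one-particle spectra will serve.

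If the pairs give a charge ratio $R$ and supply a fraction $\phi$ of the muons from charm, then
\begin{equation}
A_\mu=\frac{\mu^+-\mu^-}{\mu^++\mu^-}=\phi\,\frac{R-1}{R+1}.
\end{equation}
So $R$ alone fixes the sign. The two kinds of pairs can be treated separately, because the ratio for a mixture lies between the ratios for its components.

We denote the baryon and meson masses by $M$ and $m$ and put $k=M/m$, which is $1.226$ for $\bar D^0$ and $1.223$ for $D^-$. In the rest frame of a pair of mass $W$, the hadrons have energies $E^*_\Lambda\ge E^*_D$ and momentum
\begin{equation}
p=M\sinh\eta_\Lambda=m\sinh\eta_D,\qquad\text{so that}\quad \eta_\Lambda\le\eta_D .
\label{eta}
\end{equation}
Let $c$ be the cosine of the angle, in this frame, between the baryon and the laboratory direction of the pair.

\section{Baryon and meson spectra in laboratory system}

The baryon takes the fraction $X$ of the energy of an ultrarelativistic pair, where
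\begin{equation}
X=\frac MW(\cosh\eta_\Lambda+c\sinh\eta_\Lambda),\qquad
1-X=\frac mW(\cosh\eta_D-c\sinh\eta_D).
\label{X}
\end{equation}
We average over pairs with the weight $E_{\rm pair}^{\,s}$. The ratio of the $s$th energy moments of baryons and mesons, and the mean share of the baryon, are then
\begin{equation}
Q_s=\frac{\av{X^s}}{\av{(1-X)^s}},\qquad \xi=\av X .
\end{equation}

\paragraph*{Arbitrary production.}
For $s>1$ put $\sigma=s^{-1/(s-1)}$ and $t_s=\max(\sigma,1-\sigma)$. For example, $t_{1.7}=0.53$ and $t_2=1/2$. For every $t\in[t_s,1)$,
\begin{equation}
\xi\le t\quad\Longrightarrow\quad Q_s\le\Big(\frac t{1-t}\Big)^s .
\label{Q1}
\end{equation}
Equality holds when $X=t$ for all pairs. For $s=1$ the statement is immediate for any $t$.

To prove (\ref{Q1}) we use the tangent-line method of moment problems \cite{KS}. Let $\lambda=[t/(1-t)]^s$ and
\[
q(X)=X^s-\lambda(1-X)^s-\frac{s\,t^{s-1}}{1-t}\,(X-t).
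\]
Then $q(t)=q'(t)=0$. The second derivative $s(s-1)[X^{s-2}-\lambda(1-X)^{s-2}]$ changes sign at most once, and it is nonpositive at $X=t$ because $t\ge1/2$. Hence $q\le0$ on the interval where $q$ is concave. For $s=2$ this is all of $[0,1]$.

On the remaining interval $q$ is convex, so only its outer end must be checked. That end is $X=0$ for $s<2$ and $X=1$ for $s>2$, and
\[
q(0)=\lambda\,[s(1-t)^{s-1}-1],\qquad q(1)=1-s\,t^{s-1}.
\]
Both are nonpositive for $t\ge t_s$. Thus $q\le0$ everywhere, and averaging gives (\ref{Q1}).

For $s=2$ the whole range of $Q_2$ can be found. The variance $v$ of $X$ lies between $0$ and $\xi(1-\xi)$, and $Q_2=(\xi^2+v)/((1-\xi)^2+v)$ is monotonic in $v$. Therefore
\begin{equation}
Q_2\ \text{ lies between }\ \frac{\xi}{1-\xi}\ \text{ and }\ \Big(\frac{\xi}{1-\xi}\Big)^2 .
\label{range}
\end{equation}

\paragraph*{No forward preference.}
Suppose that, at each mass and energy of the pair, emission at $-c$ is at least as probable as at $c$ for every $c>0$. Then
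\begin{equation}
Q_s\le k^s\qquad\text{for all }s>0,
\label{Q2}
\end{equation}
with equality at the threshold $W=M+m$.

Split the distribution of $c$ into an even part and a nonnegative remainder on $c<0$. On the remainder, Eqs.~(\ref{eta}) and (\ref{X}) give $X/M\le(1-X)/m$ for each pair. For the even part write
\[
(\cosh\eta+c\sinh\eta)^s+(\cosh\eta-c\sinh\eta)^s=2g^s\cosh s\tau,
\]
where $g^2=1+(1-c^2)\sinh^2\eta$ and $\tanh\tau=|c|\tanh\eta$. Both $g$ and $\tau$ are nondecreasing in $\eta$, and $\eta_\Lambda\le\eta_D$. Adding the two parts gives $\av{(X/M)^s}\le\av{((1-X)/m)^s}$, which is (\ref{Q2}).

\paragraph*{Isotropic pairs.}
Let $c$ be uniform at each mass and energy of the pair. Let $\nu_h(\gamma)$ be the distribution of the laboratory Lorentz factor of hadron $h$. For a nucleon target at rest and any beam energy,
\begin{equation}
\nu_\Lambda(\gamma)\le k\,\nu_D(\gamma)\qquad\text{for all }\gamma .
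\label{Q3}
\end{equation}
No ultrarelativistic approximation is made here.

For a pair of energy $W\cosh Y$, the factor $\gamma_h$ fills the usual two-body box. This is the interval $[\cosh(Y-\eta_h),\cosh(Y+\eta_h)]$, with height $1/(2\sinh Y\sinh\eta_h)$. By (\ref{eta}) the baryon box is $k$ times as high as the meson box. It lies inside the meson box if $Y\ge\eta_D$.

This condition always holds. The total light-cone momentum $P^-=m_N+E_p-|{\bf p}_p|$ is below $1$~GeV above the charm threshold, and the pair carries at least $We^{-Y}$ of it. Hence
\[
e^Y\ge W/P^->W/m\ge(E_D^*+p)/m=e^{\eta_D}.
\]
Summing over $W$ and $Y$ proves (\ref{Q3}).

\section{Muon spectra and their ratio}

Let $w_h(\varepsilon)$ be the inclusive muon energy spectrum in the rest frame of $h$, normalized to the branching fraction $b_h$. Put $\kappa=(\varepsilon^2-m_\mu^2)^{1/2}$. The laboratory energy of the muon is
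\begin{equation}
E=\gamma\varepsilon+\sqrt{\gamma^2-1}\,\kappa\cos\theta .
\label{boost}
\end{equation}
For a meson, $\cos\theta$ is uniform. It is also uniform for the baryon: parity forbids a longitudinal polarization in unpolarized inclusive production, and a transverse one drops out in the azimuthal average. The muon spectrum is thus
\begin{equation}
n_h(E)=\int d\gamma\,d\varepsilon\;\nu_h(\gamma)\,w_h(\varepsilon)\,U(E|\gamma,\varepsilon).
\label{n}
\end{equation}
Here $U$ is the normalized box defined by (\ref{boost}), and it is the same for all parents. We write $n_+=n_\Lambda$ and $n_-=n_D$.

A fast parent of mass $M_h$ gives the muon the energy fraction $z=(\varepsilon+\kappa\cos\theta)/M_h$. Define
\begin{equation}
d_h(s)=\int d\varepsilon\,w_h(\varepsilon)\int_{-1}^1\frac{d\cos\theta}2\,(\varepsilon+\kappa\cos\theta)^s,
\qquad r_s=\frac{d_\Lambda(s)}{d_D(s)} .
\end{equation}
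The number $r_s$ depends only on decays at rest. Since $z$ is independent of $X$ and of the pair energy,
\begin{equation}
R_s\equiv\frac{\int E^s\,n_+\,dE}{\int E^s\,n_-\,dE}=r_s\,k^{-s}\,Q_s .
\label{Rs}
\end{equation}

For a nucleon flux proportional to $E^{-s-1}$ and scaling production, the muon flux is proportional to the $s$th moment \cite{GER}. Then $R_s$ is the atmospheric charge ratio of the pair component at every energy where charm decays before interacting, that is, well below $10^7$~GeV.

Combining (\ref{n}) and (\ref{Rs}) with the previous section gives the main result.

(I) \emph{For arbitrary production, $s>1$ and $t\in[t_s,1)$,}
\begin{equation}
\xi\le t\quad\Longrightarrow\quad R_s\le r_s\Big[\frac{t}{k(1-t)}\Big]^s .
\label{R1}
\end{equation}
\emph{For $s=1$ this holds with any $t$. Provided $s=1$ or $\xi^*\ge t_s$, a $\mu^+$ excess is therefore possible at mean share $\xi$ if and only if}
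\begin{equation}
\xi>\xi^*\equiv\frac{k}{k+r_s^{1/s}} .
\label{xistar}
\end{equation}

(II) \emph{If the baryon has no forward preference, then for any distribution of the pair mass and energy and any $s>0$,}
\begin{equation}
R_s\le r_s .
\label{R2}
\end{equation}

(III) \emph{For $N$ isotropic pairs with any masses and energies, and any $C\ge0$,}
\begin{equation}
\int[n_+-kC\,n_-]_+\,dE\le N\int[w_\Lambda-Cw_D]_+\,d\varepsilon ,
\label{R3}
\end{equation}
\emph{where $[a]_+=\max(a,0)$. In particular, $w_\Lambda\le Cw_D$ implies $n_+(E)\le kC\,n_-(E)$ at every energy.}

Statements (I) and (II) follow from (\ref{Q1}) and (\ref{Q2}), with the same cases of equality. The ``if'' part of (\ref{xistar}) is realized by a fixed $X=\xi$. For (III), insert $w_\Lambda\le Cw_D+[w_\Lambda-Cw_D]_+$ in (\ref{n}). By (\ref{Q3}) the first term contributes at most $kCn_-$. The second is nonnegative and integrates to the right side of (\ref{R3}).

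The factor $k$ in (III) cannot be lowered. Take $w_\Lambda=Cw_D$ and pairs with fixed $W$ and $Y$, such that $\eta_\Lambda$ exceeds the largest rest-frame rapidity of the muon. At $E=m_\mu\cosh Y$ all contributing $\gamma$ lie in both boxes, so $n_+=kCn_-$ there.

The three statements also hold for $e^+/e^-$ and $\nu/\bar\nu$, with the corresponding rest-frame spectra.

\section{Resulting numbers and comparisons}

\paragraph*{Decay input.}
The inequalities are exact under the stated conditions, but their numerical values need data. We use electron data for muons and neglect $m_\mu$ in the positive moments. Then $d_h(s)=2^sb_h\av{\varepsilon^s}_h/(s+1)$.

The measured fractions are $b_\Lambda=(4.06\pm0.13)\%$ \cite{BES}, $b_0=(6.46\pm0.14)\%$ and $b_-=(16.13\pm0.31)\%$ \cite{CLEO}. We sum the $D^0$ bins in Table~V of \cite{CLEO}, continue the spectrum as $\varepsilon^2$ below $0.2$~GeV, and remove the boost $\gamma=1.012$ as in \cite{GK}. This gives $\av\varepsilon=0.457$~GeV and $\av{\varepsilon^2}=0.238$~GeV$^2$. The same shape is used for $D^-$, by isospin.

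As the reference shape for $\Lambda_c$ we take the decay law of \cite{PN} with the physical $\Lambda_c$ and $\Lambda$ masses:
\[
w_\Lambda\propto\frac{y^2(1-y)^2}{1-ay},\qquad y=\frac{2\varepsilon}{aM},\qquad a=1-\frac{m_\Lambda^2}{M^2}=0.762 .
\]
Its moments are $\av\varepsilon=0.477$~GeV and $\av{\varepsilon^2}=0.255$~GeV$^2$.

There is also a conservative limit that uses no form factors. Its only assumption is that the first two energy moments of the charged lepton do not exceed those of the neutrino. This is true for the quark decay law, and the measured lepton forward--backward asymmetry \cite{AFB} supports it.

Let $(q_0,{\bf q})$ be the momentum of the lepton pair, and let $m_X$ be the least hadronic mass in a given channel. Then $q_0\le M-m_X$ and ${\bf q}^2\le\min[q_0^2,(M-q_0)^2-m_X^2]$. The two lepton energies are $(q_0\pm|{\bf q}|\cos\vartheta)/2$, so $\av\varepsilon\le(M-m_X)/2$.

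The $V-A$ distribution of $\cos\vartheta$ is a mixture of $(1\pm\cos\vartheta)^2$ and $\sin^2\vartheta$, so its mean square is at most $2/5$. Hence $4\av{\varepsilon^2}\le\max(q_0^2+\frac25{\bf q}^2)$. Put $q_1=(M^2-m_X^2)/2M$. The resulting bound on $q_0^2+\frac25{\bf q}^2$ increases up to $q_0=q_1$ and is convex beyond it. Its maximum is the larger of $\frac75q_1^2$ and $(M-m_X)^2$, which is the latter for the masses below. Thus
\[
\av{\varepsilon^s}\le[(M-m_X)/2]^s,\qquad s=1,2 .
\]
We take $m_X=m_\Lambda$ for the $\Lambda e\nu$ channel, whose fraction is $3.56\%$ \cite{BES}, and $m_X=m_N$ for the remaining $0.50\%$.

\begin{table}[ht]
\caption{\label{T} Decay ratios and critical shares. The branching fractions give $r_s$ an uncertainty of about 4\%.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $r_1$ & $r_2$ & $\xi^*$ ($s=1$) & $\xi^*$ ($s=2$)\\ \hline
$\Lambda_c\bar D^0$, reference & 0.66 & 0.67 & 0.65 & 0.60\\
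$\Lambda_c D^-$, reference & 0.26 & 0.27 & 0.82 & 0.70\\
$\Lambda_c\bar D^0$, conservative & $\le0.82$ & $\le0.94$ & $\ge0.59$ & $\ge0.55$\\
$\Lambda_c D^-$, conservative & $\le0.33$ & $\le0.38$ & $\ge0.78$ & $\ge0.66$
\end{tabular}
\end{ruledtabular}
\end{table}

The results are in Table~\ref{T}. The ratio of total muon numbers needs no shapes at all, and is at most $b_\Lambda/b_0=0.63$. For equal rest-frame shapes, (III) gives $n_+/n_-\le0.77$ for $\bar D^0$ and $n_+/n_-\le0.31$ for $D^-$ at every energy. The right side of (\ref{R3}) limits the effect of unequal shapes.

\paragraph*{Intrinsic charm.}
Here we assume, as is usual, that the collision frees a fluctuation of the nucleon without changing its internal distribution. A two-body wave function that depends only on $W$, as in \cite{Pumplin}, is isotropic. Both (II) and (III) apply to it for any form factor.

The pseudoscalar vertex of the meson--baryon model \cite{Hobbs} multiplies such a distribution by
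\[
\frac{p_\perp^2+(M-Xm_N)^2}{X}=W(E_\Lambda^*-pc)+\frac{m_N^2}{W}(E_\Lambda^*+pc)-2Mm_N .
\]
This decreases with $c$, so (II) still applies. For the vector-meson channels of that model we claim only (I).

In the five-quark model \cite{BHPS} with coalescence \cite{VB}, each heavy quark has mean momentum fraction $2/7$ and each light quark $1/7$. The channel $p\to\Lambda_c\bar D^0$ therefore has $\xi=4/7$. With the reference value of $r_2$, Eqs.~(\ref{range}) and (\ref{Rs}) give $0.59\le R_2\le0.80$. The baryon is the leading hadron in this model, and yet the $\mu^-$ are in excess.

\paragraph*{QGSM.}
We use the nondiffractive spectra of \cite{KP,SS} in the scaling approximation, with $x=E/E_p$. Sea ends of strings are charge symmetric. A valence end with momentum distribution $f$ gives the excess
\begin{equation}
\delta_h(x)\equiv x\frac{d(N_h-N_{\bar h})}{dx}=x\int_x^1f(x/u)\,g_h(u)\,\frac{du}{u^2},
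\label{delta}
\end{equation}
where $g_h$ is the difference of its fragmentation functions into $h$ and $\bar h$.

For a quark end, the leading and nonleading meson functions are $a_D(1+a_1u^2)(1-u)^\chi$ and $a_D(1-u)^{\chi+1}$. The baryon and antibaryon functions are $a_0(1-u)^{\chi+2}$ and $a_0(1-u)^{\chi+3}$. Hence
\[
g_D=a_D\,u(1+a_1u)(1-u)^\chi,\qquad g_\Lambda=a_0\,u(1-u)^{\chi+2}.
\]
The quark is an up quark, giving $\bar D^0$, with probability $2/3$. Otherwise it is a down quark, giving $D^-$.

The quark distribution is $C_{u,d}\,x^{-1/2}$ times a positive power of $1-x$. Dominated convergence in (\ref{delta}) gives
\[
x^{-1/2}\delta_D\to C_{u,d}\,a_DJ_D,\qquad x^{-1/2}\delta_\Lambda\to C_{u,d}\,a_0J_\Lambda
\]
as $x\to0$, where
\[
J_D=B(\tfrac12,\chi+1)\Big(1+\frac{a_1}{2\chi+3}\Big),\qquad J_\Lambda=B(\tfrac12,\chi+3).
\]
For diquark ends $g_h=O(u)$ and $\int f\,dx/x$ is finite. They contribute only $O(x)$, and this includes the leading-baryon term emphasized in \cite{PN}. The total density of each hadron tends to $2na_D$ or $2na_0$, where $n$ is the number of cut Pomerons.

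Decay replaces $\delta_h(x)$ by $b_h\av{\delta_h(x/z)}$. Since $z\ge m_\mu^2/M_h^2$, a leading term $x^\beta$ is simply multiplied by
\begin{equation}
Z_h(\beta)=b_h\av{z^{-\beta}},\qquad
Z_h(\tfrac12)=b_h\Big\langle\sqrt{\frac{2M_h}{\varepsilon+m_\mu}}\Big\rangle .
\label{Z}
\end{equation}
The second formula follows by integration over $\cos\theta$ and is exact in $m_\mu$. Let bars denote averages over $n$, whose weights fall faster than any power, and put $Z_h=Z_h(\frac12)$. Then $A_\mu=-K\sqrt x\,[1+o(1)]$, with
\begin{equation}
K=\frac{2\bar C_u(a_DJ_DZ_0-a_0J_\Lambda Z_\Lambda)+\bar C_d(a_DJ_DZ_--a_0J_\Lambda Z_\Lambda)}
{12\,\bar n\,[a_D(b_0+b_-)+a_0b_\Lambda]} .
\label{K}
\end{equation}

The preferred parameters of \cite{SS} are $a_D=a_0$, $\chi=2.7$ and $2\le a_1\le30$, so $J_D/J_\Lambda\ge1.55$. For any baryon decay spectrum, (\ref{Z}) gives $Z_\Lambda\le b_\Lambda\sqrt{M/m_\mu}=0.189$. Jensen's inequality with the loose limit $\av\varepsilon_D\le0.6$~GeV gives $Z_0\ge0.148$ and $Z_-\ge0.37$. Both brackets in the numerator of (\ref{K}) are therefore positive. The asymmetry approaches zero \emph{from below}, whatever the Pomeron weights and the normalization of the leading baryon.

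At the other end of the spectrum, the baryon left after a $\Lambda_c$ decay carries a light-cone fraction of at least $m_N^2/M^2$. No muon from $\Lambda_c$ can then have $x>1-m_N^2/M^2=0.832$, whereas $D\to K\mu\nu$ reaches $x=0.93$. In this range only mesons contribute, and their excess is $\bar D$, so $A_\mu<0$ again. The positive asymmetry of \cite{PN} can survive only at intermediate energies. If it does, $A_\mu$ changes sign at least twice.

\paragraph*{String junction.}
Junction transfer adds terms $\delta_h\simeq c_hx^\beta$ with $\beta=1-\alpha_{SJ}$. Both $\alpha_{SJ}=0.5$ and $0.9$ have been considered \cite{SJ}. By (\ref{Z}) the excess of $\mu^+$ over $\mu^-$ is
\begin{equation}
x^\beta\,[c_\Lambda Z_\Lambda(\beta)-c_0Z_0(\beta)-c_-Z_-(\beta)] .
\label{SJ}
\end{equation}
It is positive if the compensating meson stays in the fragmentation region, so that $c_0=c_-=0$.

Suppose instead that the junction brings a whole pair into the plateau, with a distribution of $X$ independent of the pair energy. Then $c_\Lambda/c_D=\av{X^{-\beta}}/\av{(1-X)^{-\beta}}$, where we take these moments to be finite.

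Let the baryon have no \emph{backward} preference, so that the distribution of $c$ is an even part plus a nonnegative remainder on $c>0$. On the even part use $X(c)\ge1-X(-c)$, and on the remainder use $X\ge1-X$. This gives $c_\Lambda\le c_D$, so the pairs have
\[
\mu^+/\mu^-\le Z_\Lambda(\beta)/Z_D(\beta)=k^\beta r_{-\beta}.
\]
For equal decay shapes this is at most $0.77$ for all $0<\beta<1$. For $\beta=0.1$ it is at most $(b_\Lambda/b_0)(M/m_\mu)^{0.1}<0.86$ for arbitrary shapes, because $\av{z^{-0.1}}_\Lambda\le\av{z^{-1/2}}_\Lambda^{1/5}$ and $Z_D\ge b_D$. In these cases junction transfer gives a central excess of baryons together with a central excess of $\mu^-$.

\section{Summary}

We have bounded the muon charge ratio from charmed baryons and the mesons that balance their charm. The ratio can exceed one only if the mean energy share of the baryon exceeds the critical value (\ref{xistar}). Without a forward preference in the pair frame, it cannot exceed the decay ratio $r_s$, which is about $2/3$ for $\Lambda_c\bar D^0$. For isotropic pairs the muon spectra can be compared at each energy. All three bounds are sharp.

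The two effects left open in \cite{PN} can both reverse the sign predicted there. In the QGSM, $D$ mesons make the asymmetry negative at small $x$ and near the endpoint. The sign of the junction term (\ref{SJ}) depends on where the charm is compensated.

These results concern leptons from charm only. Charge-symmetric sources dilute the asymmetry without changing its sign, while muons from pions and kaons must be subtracted. The numerical values would be improved most directly by a determination of the inclusive muon energy moments in $\Lambda_c$ decay.

\end{document}
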